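# Föllmer measures from the increments of a supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short proofs are given of the theorems of Perkowski and Ruf on the existence and (non)uniqueness of countably and finitely additive Föllmer measures. Both measures are built directly from the increments of the supermartingale, without a continuous-time decomposition and without stochastic calculus. The countably additive theorem needs two corrections, which are justified by counterexamples.

## 1. Introduction

A nonnegative supermartingale $Z$ with $\mathbb E_P[Z_0]=1$ behaves like a density process that loses mass. A Föllmer measure puts the missing mass where $P$ does not see it. A countably additive one uses null sets, and a finitely additive one uses events of arbitrarily small probability. Existence and uniqueness for both kinds are the main results of Perkowski and Ruf (2015), cited below as [PR]: their Theorems 3.1, 3.7 and 3.9. We give simpler proofs of all three.

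The closest earlier constructions are the following.

- Föllmer (1972) and Meyer (1972) obtain countably additive measures by extending consistent families, and Azéma and Jeulin (1976) obtain one on the path space itself. The construction in [PR] decomposes $Z$ multiplicatively, treats the local martingale factor by Parthasarathy's theorem for standard systems, extends the resulting measure a second time, and kills the path at a randomized time.
- In the finitely additive case, [PR] start from the Doob–Meyer decomposition, announce the jumps of the compensator, and approximate $Z$ by stochastic integrals in five iterated limits (six if time $\infty$ is included). Nonuniqueness takes three more lemmas and a case distinction. We know of no other proof of these theorems.
- Czichowsky and Schachermayer (2016, Theorem 2.8) approximate $Z$ by a single sequence of martingales. Their convergence is in probability, whereas the passage to finitely additive measures in [PR] uses almost sure convergence. Cassese (2008) represents finitely additive supermartingales at deterministic times, without prescribing regular parts at stopping times.

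We work with the mass $Z_s-\mathbb E_P[Z_t\mid\mathcal F_s]$ lost between neighbouring points $s<t$ of a finite grid. In the countably additive case, this mass is killed at time $s$. The resulting laws are consistent, so one application of Kolmogorov's theorem handles every supermartingale.

In the finitely additive case, the same mass is moved onto rare events that occur *immediately after* $s$. It is then singular as seen from any stopping time, wherever that time exceeds $s$. One telescoping sum therefore identifies the regular part at all stopping times, and jumps need no special treatment. The same formula gives nonuniqueness. This argument, which occupies Section 5, is the main new contribution.

Several ideas are borrowed. The projective limit is a variant of Föllmer's. Discrete compensators on dyadic grids are familiar from proofs of the Doob–Meyer theorem, such as that of Beiglböck, Schachermayer and Veliyev (2012). Cassese (2008) also extends increments along grids and takes a cluster point. Lemma 5.1 is the observation behind Proposition A.1 of Cvitanić, Schachermayer and Wang (2001). Loss of mass just after a fixed time appears in [PR] and in Example 2.4 of Czichowsky and Schachermayer (2016). Lemma 4.1 adapts arguments of Yoeurp (1985) and [PR]. From [PR] we also take three devices for nonuniqueness: killing shortly after a stopping time, jumping to an unvisited state, and conditioning on the sign of a Gaussian variable.

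### Structure of the paper

Section 2 recalls the definitions and Section 3 states the theorems, with the two corrections. Sections 4 and 5 contain the proofs and are independent of each other. Appendix A checks measurability on the path space, and Appendix B contains the counterexamples. No result of [PR] is used.

### Basic notation

We fix $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$, where the filtration is right-continuous but need not be complete, and put $\mathcal F_\infty=\bigvee_t\mathcal F_t$. The process $Z$ is a nonnegative supermartingale with right-continuous paths and $\mathbb E_P[Z_0]=1$. An *extension* $\overline Z$ of $Z$ is obtained by choosing an $\mathcal F_\infty$-measurable value $\overline Z_\infty\in[0,\lim_t Z_t]$. By Fatou's lemma, it is a supermartingale on $[0,\infty]$.

The *$m$th grid* consists of $t_k=k2^{-m}$ for $0\le k\le N=m2^m$, together with $t_{N+1}=\infty$. For a stopping time $\rho$, let $\rho_m$ be the smallest grid point that is at least $\rho$. Then $\rho_m\downarrow\rho$ and $\overline Z_{\rho_m}\to\overline Z_\rho$. Optional sampling gives $\mathbb E_P[\overline Z_{\rho_m}]\le\mathbb E_P[\overline Z_\rho]\le1$, so the lemmas of Fatou and Scheffé yield

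$$
\overline Z_{\rho_m}\longrightarrow\overline Z_\rho\quad\text{in }L^1(P).\tag{1.1}
$$

## 2. Two notions of Föllmer measure

### 2.1. Countably additive measures

**Definition 2.1.** A probability measure $Q$ on $\mathcal F$ and a stopping time $\tau$ form a *Föllmer pair* for $Z$ if $P[\tau=\infty]=1$ and

$$
Q[A\cap\{\rho<\tau\}]=\mathbb E_P[Z_\rho\mathbf 1_A]\quad\text{for all finite stopping times }\rho\text{ and }A\in\mathcal F_\rho.\tag{2.1}
$$

We then call $Q$ a *Föllmer measure for $(Z,\tau)$*. The pair is *unique* if any two pairs have the same measure, under which their stopping times agree almost surely.

### 2.2. Finitely additive measures

A *charge* will mean a finitely additive map $\mathcal F\to[0,\infty)$ that vanishes on $P$-null sets. By Yosida and Hewitt (1952), the restriction of a charge $Q$ to a sigma algebra $\mathcal G\subset\mathcal F$ splits uniquely into a countably additive part $(Q|_{\mathcal G})^r$ and a purely finitely additive part. The latter is nonnegative and dominates no nonzero countably additive measure.

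**Definition 2.2.** A charge $Q$ of mass one is an *extended Föllmer finitely additive measure* for $\overline Z$ if

$$
(Q|_{\mathcal F_\rho})^r[A]=\mathbb E_P[\overline Z_\rho\mathbf 1_A]\quad\text{for all stopping times }\rho\text{ and }A\in\mathcal F_\rho.\tag{2.2}
$$

It is a *Föllmer finitely additive measure* for $Z$ if (2.2) holds for all finite $\rho$.

## 3. Existence and (non)uniqueness theorems

### 3.1. The countably additive case

**Assumption $(\mathcal P)$.** The state space $E$ is a metrizable Lusin space, that is, a metrizable image of a Polish space under a continuous bijection. An isolated point $\Delta$ is added to it. The set $\Omega$ consists of the paths $\omega:[0,\infty)\to E\cup\{\Delta\}$ that are càdlàg on $[0,\zeta(\omega))$ and equal to $\Delta$ on $[\zeta(\omega),\infty)$, where $\zeta(\omega)=\inf\{t:\omega(t)=\Delta\}$. With $X$ the coordinate process, $\mathcal F_t=\bigcap_{s>t}\sigma(X_r:r\le s)$ and $\mathcal F=\mathcal F_\infty$.

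For a stopping time $\tau$, the sigma algebra $\mathcal F_{\tau-}$ is generated by $X_0$ and the events $A\cap\{\tau>t\}$ with $A\in\mathcal F_t$. A set is *$Q|_{\mathcal F_{\tau-}}$-negligible* if it is contained in a $Q$-null event of $\mathcal F_{\tau-}$. Put

$$
\sigma_n=\inf\{t:Z_t>n\}\wedge n,\qquad \widehat\tau=\lim_n\sigma_n .
$$

Replacing $>$ by $\ge$, as in [PR], gives the same limit. The maximal inequality shows that $P[\widehat\tau=\infty]=1$.

**Theorem 3.1.** *Under Assumption $(\mathcal P)$, the following existence statements hold.*

- *If $Z$ is a local martingale, there is a Föllmer pair $(\widehat Q,\widehat\tau)$.*
- *If $\mathbb E_P[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$, there is a probability measure $Q$ such that $(Q,\zeta)$ satisfies (2.1). This is a Föllmer pair if $P[\zeta=\infty]=1$.*

*Moreover, let $(Q,\tau)$ be any Föllmer pair for $Z$.*

**(I)** *Condition (a) below implies (b). They are equivalent for the two pairs above. They are equivalent for every pair if $(\Omega,\mathcal F)$ is standard Borel, in particular if $E$ is Polish.*

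- *(a) The set $\{\tau<\zeta\}$ is $Q|_{\mathcal F_{\tau-}}$-negligible.*
- *(b) The Föllmer measure for $(Z,\tau)$ is unique.*

**(II)** *If $(Q,\widetilde\tau)$ is also a Föllmer pair, then $Q[\tau=\widetilde\tau]=1$.*

**(III)** *Condition (c) below implies (d). They are equivalent if $E$ is uncountable.*

- *(c) $Z$ is a local martingale and $\{\widehat\tau<\zeta\}$ is $\widehat Q|_{\mathcal F_{\widehat\tau-}}$-negligible.*
- *(d) The Föllmer pair for $Z$ is unique.*

**Remark 3.2.** This is Theorem 3.1 of [PR], with two corrections.

First, [PR] assert that a Föllmer pair exists whenever $\mathbb E_P[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$. Their construction, like ours, gives (2.1), but gives $P[\tau=\infty]=1$ only if $P[\zeta=\infty]=1$. Example B.1 shows that otherwise there may be no pair.

Second, their proof of (I) uses the assertion that $(\Omega,\mathcal F)$ is standard Borel for every metrizable Lusin space. We do not need this property for the two constructed pairs. For arbitrary pairs we make it a hypothesis, since Example B.2 shows that the unrestricted equivalence is not provable in ZFC.

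### 3.2. The finitely additive case

**Assumption $(\mathcal B)$.** There is an $(\mathcal F_t)$-Brownian motion $W$ under $P$.

The next statement combines Theorems 3.7 and 3.9 of [PR], unchanged.

**Theorem 3.3.** *Under Assumption $(\mathcal B)$, every extension $\overline Z$ has an extended Föllmer finitely additive measure. It is not unique if $\mathbb E_P[\overline Z_\infty]<1$, and it is unique if $\mathbb E_P[\overline Z_\infty]=1$ and $\mathcal F=\mathcal F_\infty$. A Föllmer finitely additive measure for $Z$ always exists and is never unique.*

## 4. Proofs: countably additive measures

### 4.1. Realizations of a supermartingale

Let $\kappa_t\omega$ be the path equal to $\omega$ on $[0,t)$ and to $\Delta$ afterwards, with $\kappa_\infty\omega=\omega$. If two paths $\omega,\omega'$ agree on $[0,s)$, the definition of the filtration gives

$$
\mathbf 1_A(\omega)=\mathbf 1_A(\omega')\quad(A\in\mathcal F_t,\ t<s),\qquad \rho(\omega)\wedge s=\rho(\omega')\wedge s\tag{4.1}
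$$

for every stopping time $\rho$.

A *realization* of $Z$ is a random element $(Y,T)$ of $\Omega\times[0,\infty]$, defined on some probability space with measure $R$, such that

$$
R[Y\in A,\ T>t]=\mathbb E_P[Z_t\mathbf 1_A]\qquad(t\ge0,\ A\in\mathcal F_t).\tag{4.2}
$$

For example, if $(Q,\tau)$ is a Föllmer pair, then $(X,\tau)$ is a realization under $Q$. By (4.1), altering $Y$ on $[T,\infty)$ preserves (4.2).

**Lemma 4.1.** *Let $(Y,T)$ be a realization and $\tau$ a stopping time.*

1. *If $\tau(Y)=T$ almost surely, then the law of $Y$ and $\tau$ satisfy (2.1).*
2. *If $\mathbb E_P[Z_\tau\mathbf 1_{\{\tau<\infty\}}]=0$, then $T\le\tau(Y)$ almost surely.*
3. *If $Z$ is a local martingale, then $T=\widehat\tau(Y)$ almost surely.*

*Proof.* For every stopping time $\rho$ and $A\in\mathcal F_\rho$, we have

$$
R[Y\in A,\ \rho(Y)<T]=\mathbb E_P[Z_\rho\mathbf 1_{A\cap\{\rho<\infty\}}].\tag{4.3}
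$$

Indeed, summing (4.2) over the grid proves this for $\rho_m$, and (1.1) with $\overline Z_\infty=0$ lets us pass to the limit. Statements 1 and 2 follow.

If $Z$ is a local martingale, then $Z_{\cdot\wedge\sigma_n}$ is a martingale, because it is dominated by $n+Z_{\sigma_n}$. Thus (4.3) gives $R[\sigma_n(Y)<T]=1$, and so $\widehat\tau(Y)\le T$. Statement 2 gives the reverse inequality. ∎

**Corollary 4.2.** *Let $(Q,\tau)$ be a Föllmer pair, and let $\theta:\Omega\to\Omega$ be measurable with $\theta\omega=\omega$ on $[0,\tau(\omega))$. If a stopping time $\tau'$ satisfies $P[\tau'=\infty]=1$ and $Q[\tau'\circ\theta=\tau]=1$, then $(Q\circ\theta^{-1},\tau')$ is a Föllmer pair.*

*Proof.* Apply Lemma 4.1(1) to the realization $(\theta,\tau)$ under $Q$. ∎

### 4.2. Proof of existence

Add a point $\dagger$ to $\Omega$. For rationals $0=s_0<\dots<s_n$, define a law on $(\Omega\cup\{\dagger\})^{n+1}$ by giving each bounded measurable $f$ the integral

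$$
\sum_{i=0}^n\mathbb E_P\big[(Z_{s_i}-Z_{s_{i+1}})\,f(\kappa_{s_0},\dots,\kappa_{s_i},\dagger,\dots,\dagger)\big],\qquad Z_{s_{n+1}}:=0.\tag{4.4}
$$

The factor involving $f$ is $\mathcal F_{s_i}$-measurable, so the supermartingale inequality makes each term a nonnegative measure. The total mass is one. If $f$ does not depend on coordinate $i\ge1$, then the terms $i-1$ and $i$ merge into one. Hence these laws are consistent.

Each one-dimensional marginal is carried by a standard Borel space, by Lemma A.1. Kolmogorov's extension theorem therefore provides a process $(Y_q)_{q\in\mathbb Q_+}$ with these laws, under some measure $R$. After discarding a null set, we have for all rationals $q<r$ that

$$
Y_r\ne\dagger\quad\Longrightarrow\quad Y_q=\kappa_qY_r .
$$

So the paths can be glued. Put $T=\sup\{q:Y_q\ne\dagger\}$, let $Y(t)=Y_q(t)$ whenever $t<q<T$, and let $Y(t)=\Delta$ for $t\ge T$. Then $Y\in\Omega$, since no left limit is required at the lifetime.

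Let $A\in\mathcal F_t$. As rational $q>t$ decrease to $t$, the events $\{Y_q\in A\}=\{Y\in A,\ Y_q\ne\dagger\}$ increase to $\{Y\in A,\ T>t\}$. By (4.4) and (4.1),

$$
R[Y\in A,\ T>t]=\lim_{q\downarrow t}\mathbb E_P[Z_q\mathbf 1_A]=\mathbb E_P[Z_t\mathbf 1_A],
$$

where the last step combines Fatou's lemma with the supermartingale inequality. Thus $(Y,T)$ is a realization, and $\zeta(Y)\le T$ by construction.

If $Z$ is a local martingale, Lemma 4.1(3) gives $T=\widehat\tau(Y)$. If $\mathbb E_P[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$, Lemma 4.1(2) gives $T=\zeta(Y)$. In both cases the law of $Y$ is the required measure, by Lemma 4.1(1). ∎

### 4.3. Proof of (non)uniqueness

Fix a Föllmer pair $(Q,\tau)$. The map $p=(\tau,\kappa_\tau)$ is $\mathcal F_{\tau-}$-measurable, because $\{X_t\circ\kappa_\tau\in B\}=\{X_t\in B\}\cap\{\tau>t\}$ for Borel $B\subset E$. Let

$$
L=\{\tau<\infty\text{ and the left limit }X_{\tau-}\text{ exists in }E\},
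$$

where the left limit at time zero is deemed to exist. This event contains $\{\tau<\zeta\}$. By Lemma A.1 it is the preimage of a measurable set under $p$, so $L\in\mathcal F_{\tau-}$.

For $x\in E$ and $\omega\in L$, let $\theta_x\omega\in\Omega$ equal $\omega$ on $[0,\tau(\omega))$ and $x$ afterwards. For $\omega\notin L$, put $\theta_x\omega=\omega$.

**Statement (II).** Lemma 4.1(2) gives $\tau\le\widetilde\tau$ and, by symmetry, $\widetilde\tau\le\tau$, $Q$-almost surely.

**(a) implies (b).** Let $Q'$ be a Föllmer measure for $(Z,\tau)$. By (2.1), the measures $Q$ and $Q'$ agree on the events $A\cap\{\tau>t\}$ with $A\in\mathcal F_t$, and both give $\{\tau>0\}$ mass one. By the $\pi$–$\lambda$ theorem, they agree on $\mathcal F_{\tau-}$. Under (a), the map $\kappa_\tau$ is almost surely the identity for both measures. Hence

$$
Q'=Q'\circ\kappa_\tau^{-1}=Q\circ\kappa_\tau^{-1}=Q.\tag{4.5}
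$$

**(b) implies (a).** Suppose that (a) fails, which rules out $\tau=\zeta$. It suffices to find a Föllmer measure $Q'$ for $(Z,\tau)$ with $Q'[\tau<\zeta]>0$. Indeed, then $Q'[\tau+\varepsilon<\zeta]>0$ for some $\varepsilon>0$. By (4.1), the map $\kappa_{\tau+\varepsilon}$ preserves $\tau$. By Corollary 4.2, it carries $Q'$ to a second Föllmer measure for $(Z,\tau)$, under which $\{\tau+\varepsilon<\zeta\}$ is null.

If $Z$ is a local martingale and $\tau=\widehat\tau$, take $Q'=Q\circ\theta_x^{-1}$ for any $x$. Lemma 4.1(3), applied to the realization $(\theta_x,\tau)$, gives $\tau\circ\theta_x=\tau$ almost surely. So Corollary 4.2 applies, and $Q'[\tau<\zeta]\ge Q[L]>0$.

If $\Omega$ is standard Borel and $\tau$ is arbitrary, consider the analytic set $H=p(\{\tau<\zeta\})$. It has positive measure under $Q\circ p^{-1}$, since (a) fails. The Jankov–von Neumann theorem (Appendix A) gives a Borel set $H_0\subset H$ of positive measure and a Borel map $s:H_0\to\{\tau<\zeta\}$ with $p\circ s=\mathrm{id}$. Let $\theta=s\circ p$ on $p^{-1}(H_0)$, and let $\theta$ be the identity elsewhere. Then $p\circ\theta=p$, so $Q'=Q\circ\theta^{-1}$ works by Corollary 4.2.

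**(c) implies (d).** By Lemma 4.1(3), we have $Q[\tau=\widehat\tau]=1$. Thus $Q$ is a Föllmer measure for $(Z,\widehat\tau)$, and $Q=\widehat Q$ because (a) implies (b).

**(d) implies (c), for uncountable $E$.** The law of each $X_q$ under $P+Q$ has at most countably many point masses. We can therefore choose $x\in E$ such that the stopping time

$$
\rho=\inf\{q\in\mathbb Q_+:X_q=x\}
$$

is infinite $(P+Q)$-almost everywhere. If $\rho(\omega)=\infty$, then $(\tau\wedge\rho)(\theta_x\omega)=\tau(\omega)$. This is clear off $L$. On $L$, we have $\rho(\theta_x\omega)=\tau(\omega)\le\tau(\theta_x\omega)$ by (4.1).

Hence $(Q\circ\theta_x^{-1},\tau\wedge\rho)$ is a Föllmer pair, and (d) forces

$$
Q[L]\le Q\circ\theta_x^{-1}[\rho<\infty]=Q[\rho<\infty]=0 .
$$

So every Föllmer pair satisfies (a). It remains to show that $Z$ is a local martingale, for then this applies to $(\widehat Q,\widehat\tau)$.

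Let $\eta=\tau$ off $L$ and $\eta=\infty$ on $L$. This is a strictly positive stopping time, equal to $\tau$ almost surely under both $P$ and $Q$. A path with no left limit in $E$ at time $t$ satisfies $\omega=\kappa_t\omega$. The graph of $\eta$ is therefore

$$
\{(t,\omega):\ \kappa_t\omega\text{ has no left limit in }E\text{ at }t,\ \ \tau(\kappa_t\omega)=t\}.
$$

This set is predictable, because the map $(t,\omega)\mapsto(t,\kappa_t\omega)$ is.

Under any probability measure, a strictly positive stopping time with predictable graph is almost surely the limit of a nondecreasing sequence of strictly smaller stopping times; see Jacod and Shiryaev (2003, I.2.13 and I.2.15). Take such a sequence $(\eta_n)$ for $\eta$ under $(P+Q)/2$, truncated so that $\eta_n\le n$. Then $\eta_n\uparrow\infty$ $P$-almost surely, and

$$
\mathbb E_P[Z_{\eta_n}]=Q[\eta_n<\tau]=1 .
$$

So each $Z_{\cdot\wedge\eta_n}$ is a martingale. This completes the proof of Theorem 3.1. ∎

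## 5. Proofs: finitely additive measures

### 5.1. Singular charges

Fix a free ultrafilter on $\mathbb N$, and write $\operatorname{Lim}$ for the limit of a bounded sequence along it. If $(\nu_n)$ are charges with bounded masses, then $A\mapsto\operatorname{Lim}_n\nu_n[A]$ is a charge.

Call a charge $\nu$ *singular on* a sigma algebra $\mathcal G$ if, for each $\varepsilon>0$, some $C\in\mathcal G$ satisfies $P[C]<\varepsilon$ and $\nu[C^c]=0$. In that case $\nu|_{\mathcal G}$ is purely finitely additive. Indeed, a countably additive measure below it is absolutely continuous with respect to $P$ and is carried by sets of arbitrarily small probability, so it vanishes.

**Lemma 5.1.** *If charges $\nu_1,\nu_2,\dots$ with bounded masses are singular on $\mathcal G$, then so are their finite sums and $\operatorname{Lim}_n\nu_n$.*

*Proof.* Choose $C_n\in\mathcal G$ with $P[C_n]<\varepsilon2^{-n}$ and $\nu_n[C_n^c]=0$, and take $C=\bigcup_nC_n$. ∎

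Now fix an event $G$ such that

$$
P[G\mid\mathcal F_t]>0\quad\text{almost surely, for each }t\ge0.\tag{5.1}
$$

The choice $G=\Omega$ suffices for existence.

**Lemma 5.2.** *Suppose Assumption $(\mathcal B)$ holds. Let $t\ge0$, and let $a\ge0$ be integrable and $\mathcal F_t$-measurable. There is a charge $\mu$ with $\mu[G^c]=0$ such that:*

1. *$\mu[A]=\mathbb E_P[a\mathbf 1_A]$ for all $A\in\mathcal F_t$;*
2. *$\mu[\,\cdot\cap\{\rho>t\}]$ is singular on $\mathcal F_\rho$ for every stopping time $\rho$.*

*Proof.* Let $B_n=\{W_{t+1/n}-W_t>c_n\}$, where $c_n$ is chosen so that $P[B_n]=2^{-n}$. Since $B_n$ is independent of $\mathcal F_t$, (5.1) gives

$$
P[B_n\cap G\mid\mathcal F_t]=\mathbb E_P\big[\mathbf 1_{B_n}P[G\mid\mathcal F_{t+1}]\bigm|\mathcal F_t\big]>0
$$

almost surely. Define

$$
\mu[A]=\operatorname{Lim}_n\ \mathbb E_P\left[\frac{a\,\mathbf 1_{A\cap B_n\cap G}}{P[B_n\cap G\mid\mathcal F_t]}\right],\qquad A\in\mathcal F .
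$$

Then $\mu[G^c]=0$, and conditioning on $\mathcal F_t$ gives statement 1. For statement 2, put

$$
C_j=\{t<\rho<t+1/j\}\ \cup\ \Big(\{\rho\ge t+1/j\}\cap\bigcup_{n\ge j}B_n\Big).
$$

Since $\bigcup_{n\ge j}B_n\in\mathcal F_{t+1/j}$, we have $C_j\in\mathcal F_\rho$. Also,

$$
P[C_j]\le P[t<\rho<t+1/j]+2^{1-j}\longrightarrow0 .
$$

Finally, $\{\rho>t\}\setminus C_j$ is disjoint from $B_n$ for every $n\ge j$, so it is $\mu$-null. ∎

### 5.2. Proof of existence

Consider the $m$th grid. For $0\le k\le N$, let $\mu_k$ be the charge of Lemma 5.2 for

$$
t=t_k,\qquad a=\overline Z_{t_k}-\mathbb E_P[\overline Z_{t_{k+1}}\mid\mathcal F_{t_k}]\ge0 .
$$

Define the charge

$$
Q_m[A]=\mathbb E_P[\overline Z_\infty\mathbf 1_A]+\sum_{k=0}^N\mu_k[A],\qquad A\in\mathcal F.\tag{5.2}
$$

Let $\rho$ be any stopping time. By Lemmas 5.2(2) and 5.1, the charge $\nu_m=\sum_k\mu_k[\,\cdot\cap\{\rho>t_k\}]$ is singular on $\mathcal F_\rho$. For $A\in\mathcal F_\rho$ we have $A\cap\{\rho\le t_k\}\in\mathcal F_{t_k}$, so Lemma 5.2(1) gives

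$$
\begin{aligned}
Q_m[A]&=\mathbb E_P\Big[\mathbf 1_A\Big(\overline Z_\infty+\sum_{k=0}^N\mathbf 1_{\{\rho\le t_k\}}(\overline Z_{t_k}-\overline Z_{t_{k+1}})\Big)\Big]+\nu_m[A]\\
&=\mathbb E_P[\overline Z_{\rho_m}\mathbf 1_A]+\nu_m[A].
\end{aligned}
$$

The case $\rho=0$ shows that $Q_m[\Omega]=1$. Thus $Q=\operatorname{Lim}_mQ_m$ is a charge of mass one, and it does not depend on $\rho$. By (1.1),

$$
Q[A]=\mathbb E_P[\overline Z_\rho\mathbf 1_A]+\operatorname{Lim}_m\nu_m[A],\qquad A\in\mathcal F_\rho .
$$

The last term is singular on $\mathcal F_\rho$ by Lemma 5.1. This proves (2.2). ∎

### 5.3. Proof of (non)uniqueness

Let $G=\{\sum_{n\ge1}2^{-n}(W_n-W_{n-1})>0\}$. Given $\mathcal F_t$, the sum is Gaussian with positive variance, so both $G$ and $G^c$ satisfy (5.1). Let $Q$ and $Q'$ be the measures constructed from $G$ and $G^c$, respectively. By (5.2),

$$
Q[G^c]+Q'[G]=\mathbb E_P[\overline Z_\infty].
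$$

Hence $Q\ne Q'$ if $\mathbb E_P[\overline Z_\infty]<1$. The extension $\overline Z_\infty=0$ is always available, so $Z$ always has two Föllmer finitely additive measures.

If $\mathbb E_P[\overline Z_\infty]=1$ and $\mathcal F=\mathcal F_\infty$, then (2.2) with $\rho=\infty$ prescribes a regular part of mass one on $\mathcal F$, and so determines the measure. This completes the proof of Theorem 3.3. ∎

## Appendix A. Measurability on the path space

We use three classical facts; see Kechris (1995, 15.1, 21.10 and 18.1).

- A continuous injection between Polish spaces has a Borel image.
- Analytic sets, that is, images of Borel maps between standard Borel spaces, are universally measurable.
- (Jankov–von Neumann.) Such a map has a universally measurable right inverse on its image. For any given probability measure, this inverse is Borel on a Borel subset of the image that has the same measure as the image.

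**Lemma A.1.** *Under Assumption $(\mathcal P)$, every probability measure on $(\Omega,\mathcal F)$ is carried by an event that is standard Borel in the trace sigma algebra. If $E$ is Polish, then $\Omega$ itself is standard Borel. Moreover, the set $\{(t,\omega):\omega(t-)\text{ exists in }E\}$ is product measurable.*

*Proof.* Suppose first that $E$ is Polish. Rescaling $[0,\zeta)$ to $[0,\infty)$ identifies $\{\zeta>0\}$ measurably with $(0,\infty]\times D([0,\infty),E)$. This space is standard Borel by Ethier and Kurtz (1986, Theorem 3.5.6 and Proposition 3.7.1), and $\{\zeta=0\}$ is a single point.

In general, $E$ is separable and metrizable, so it embeds in the Hilbert cube $K$, where it is Borel by the first fact above. Let $\Omega_K$ be the path space over $K$. Then $\Omega_K\setminus\Omega$ is the projection of the Borel set

$$
\{(t,\omega):t<\zeta(\omega),\text{ and }\omega(t)\notin E\text{ or }\omega(t-)\notin E\},
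$$

with $\omega(0-)=\omega(0)$ here. Hence $\Omega$ is universally measurable in $\Omega_K$. A probability measure on $\Omega$ is therefore carried by a Borel subset of $\Omega_K$ contained in $\Omega$.

Finally, for $t>0$ the limit $\omega(t-)$ exists in $E$ if and only if $t\le\zeta(\omega)$, the values $\omega(q)$ are Cauchy in $K$ as rational $q\uparrow t$, and their limit lies in $E$. These conditions are measurable. ∎

## Appendix B. Two counterexamples

These examples justify Remark 3.2 and are not used in the proofs. In both, $Z_t=\mathbf 1_{\{t<1\}}$, so every Föllmer pair satisfies $Q[\tau=1]=1$.

**Example B.1.** Let $E$ be a single point, and let $P[\zeta=1]=P[\zeta=\infty]=1/2$. Then $\mathbb E_P[Z_\zeta\mathbf 1_{\{\zeta<\infty\}}]=0$, but there is no Föllmer pair.

Indeed, for such a pair (2.1) would give $Q[\zeta\ge1]=1$. The events $\{\zeta=1\}$ and $\{\zeta>1\}$ are atoms of $\mathcal F_1$ with positive $P$-probability. The $P$-null event $\{\tau=1\}\in\mathcal F_1$ is therefore disjoint from both, which contradicts $Q[\tau=1]=1$.

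**Example B.2.** In Gödel's constructible universe there is a $\Sigma^1_2$ subset of $[0,1]$ that is not Lebesgue measurable; see Jech (2003, Chapter 25). Assuming that such a set exists, we construct a Föllmer pair that satisfies (b) but not (a).

Removing a Borel subset of maximal measure leaves a $\Sigma^1_2$ set $S$ with inner measure zero and positive outer measure. With $\mathbb T$ the unit circle, we can write

$$
S=\{u:\ \exists y\in[0,1]\ \ \forall z\in\mathbb T\ \ (u,y,z)\in B\}
$$

for a Borel set $B\subset[0,1]^2\times\mathbb T$. The space

$$
E=\{(u,y,w)\in[0,1]^2\times\mathbb C:\ w=0\text{ or }(u,y,w/|w|)\in B\}
$$

is Borel in a Euclidean space, hence metrizable and Lusin.

Put $\gamma(0)=0$ and $\gamma(s)=se^{i/s}$ for $s>0$. Let $C\in\mathcal F_1$ be the event that, with $(u,y)$ the first two coordinates of $X_1$,

$$
X_t=(u,0,0)\ \text{ for }t<1,\qquad X_{1+s}=(u,y,\gamma(s))\ \text{ for all sufficiently small }s\ge0 .
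$$

Let $U$ be the first coordinate of $X_0$. Every initial arc of $\gamma$ takes all directions in $\mathbb T$, so $U(C)=S$.

Let $P$ be the law of the constant path $(U,0,0)$ with $U$ uniform on $[0,1]$. Put $Q=P\circ\kappa_1^{-1}$, and let $\tau=1$ on $C$ and $\tau=\zeta$ elsewhere. Then $(Q,\tau)$ is a Föllmer pair, and $\{\tau<\zeta\}=C$.

Under any Föllmer measure $Q'$ for $(Z,\tau)$, the variable $U$ is uniform. If $Q'[C]>0$, then Lemma A.1 shows that $U(C)=S$ contains an analytic set of positive Lebesgue measure, which is impossible. So $Q'[\tau<\zeta]=0$, and (4.5) gives $Q'=Q$. Thus (b) holds.

On the other hand, $\mathcal F_{\tau-}$ does not separate $\omega\in C$ from $\kappa_1\omega$. Any event of $\mathcal F_{\tau-}$ that contains $C$ therefore has $Q$-probability at least the outer measure of $S$. Thus (a) fails.
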